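\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RE}{\mathbb R}
\newcommand{\X}{\mathsf X}
\newcommand{\Y}{\mathsf Y}
\newcommand{\bou}{\mathscr B}
\newcommand{\HH}{\mathscr H}
\newcommand{\Oex}{\Omega_{\rm ex}}
\newcommand{\F}{F^{\Lambda}_{\lambda}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Obstacle reconstruction in the Laplace domain]
{Obstacle reconstruction in the Laplace domain: a proof without layer potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RE^n$ be a bounded Lipschitz obstacle and let $\F$ be the
Laplace transform, at one point $\sqrt\lambda$, of the waves it scatters, with
sources and detectors in an open set $B$. A theorem of Mantile and Posilicano
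recovers $\Omega$ from $\F$ through an inf-criterion and a Picard series. We
give a short elementary proof, under the same hypotheses, by reducing both
criteria to the inequality
$$
|w(x)|\le C\,\|\tau w\|\,,\qquad w=(-\Delta+\lambda)^{-1}u\,,\quad u\in L^2(B)\,,
$$
where $\tau$ is the Dirichlet or the Neumann trace on $\partial\Omega$. No layer
potentials, range identities or boundary regularity theorems are used. We also
show that the series criterion needs a restriction on the sampling point, or
else an orthogonality condition, and we treat screens by the same method.
\end{abstract}

\maketitle

\section{Introduction.}

This note is about recovering an obstacle from the waves it scatters. The
factorization method, introduced in \cite{Kirsch} and developed in \cite{KG},
decides whether a point belongs to the obstacle by testing whether an explicit
function lies in the range of an operator built from the data. A general version
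for real elliptic problems is given in \cite{Geb}; sampling and factorization
methods for time-dependent data are studied in \cite{CHLM} and \cite{CHL}. In
\cite{MP}, Mantile and Posilicano take as data the operator
$$
\F f=1_B\int_0^\infty e^{-\sqrt\lambda\,t}\big(u^\Lambda_f(t)-u^0_f(t)\big)\,dt\,,
\qquad f\in L^2(B)\,,
$$
where $u^\Lambda_f$ and $u^0_f$ are the waves produced by the pulse $f$ with and
without the obstacle $\Omega$. Their main result, \cite[Theorem 4.2]{MP},
characterizes the points of $\Omega$ by the positivity of an infimum and by the
convergence of a series. It covers Lipschitz obstacles in any dimension and an
abstract class of boundary conditions.

The proof in \cite{MP}, the only one we know of, works with ranges. Two abstract
results, \cite[Theorem 1.16 and Corollary 1.22]{KG}, relate $\F$ to the range of
a single- or double-layer potential. That range is then studied by means of the
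uniqueness theorems for the exterior problems, the invertibility of two boundary
integral operators, and Costabel's regularity theorem for these operators on
Lipschitz surfaces \cite[Theorem 3]{Cos}.

Here we work with the incident field $w=(-\Delta+\lambda)^{-1}u$ inside the
obstacle, and none of those results is needed. The quadratic form of $\F$ at $u$
is comparable to the squared norm of a trace $\tau w$, and the pairing of $u$
with the test function at $x$ equals $w(x)$. So the only question is whether
$\tau w$ controls $w(x)$. For $x\notin\Omega$ it does not, since the fundamental
solution has infinite energy. For $x\in\Omega$ it does. With Dirichlet or Neumann
conditions this is just Green's formula. The theorem also allows weaker norms on
$\tau w$, and these are handled in the Appendix by pushing the boundary inwards
and applying the Cauchy--Schwarz inequality.

The ingredients have precedents. Harrach \cite{Har} derives the factorization
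method in impedance tomography from two-sided bounds on a quadratic form, and
energy bounds for Laplace-transformed waves underlie Ikehata's enclosure method
\cite{Ike}. The passage from a range condition to an inequality is the idea
behind the inf-criterion of \cite{KG}, and behind the duality of the range and
no-response tests \cite{LNPW}. The two estimates in the Appendix belong to the
classical $L^2$ theory on Lipschitz domains (see \cite[Chapter 5]{Nec},
\cite[Theorem 4.24]{McL}), where they are obtained from Rellich identities and
approximation by smooth domains. Our direct proof adapts Savar\'e's idea
\cite{Sav} of comparing a minimizer with its local translates; energy bounds on
boundary layers also stand in for Rellich estimates in \cite{Shen}.

One point in the statement of \cite[Theorem 4.2]{MP} has to be corrected. We prove
the inf-criterion exactly as stated there, for all $x\in\RE^n$. We also prove the
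criterion that the test function lie in $\ran(|\F|^{1/2})$, which is what the
argument in \cite{MP} establishes. However, $\F$ is not injective, and convergence
of the series is a weaker condition. We show that it is sufficient in every
component of $\RE^n\setminus\overline B$ which meets $\Omega$, hence everywhere
outside $\overline B$ when $\RE^n\setminus\overline B$ is connected. With no
restriction on $x$ the series criterion is false, already for a disc (see Section
\ref{appl}). The companion result on screens, \cite[Theorem 4.3]{MP}, needs
corrections too; we state and prove a corrected version in Section \ref{screens}.

\section{The Laplacians and their resolvents.}\label{setting}

Let $\Omega\subset\RE^n$ be a nonempty bounded open set with Lipschitz boundary
$\Gamma$ and outer normal $\nu$. We assume that
$\Oex:=\RE^n\setminus\overline\Omega$ is connected, which forces $n\ge2$. Scalar
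products and dualities $\langle\cdot,\cdot\rangle$ are conjugate-linear in the
first entry, and $C$ denotes a positive constant which may change from line to
line.

For $\lambda>0$, the Fourier multiplier $R_\lambda:=(-\Delta+\lambda)^{-1}$ is an
isomorphism of $H^r(\RE^n)$ onto $H^{r+2}(\RE^n)$ for every real $r$. Its integral
kernel is the fundamental solution $g^x_\lambda(y)$, which is positive and
satisfies
\begin{equation}\label{sing}
|\nabla g^x_\lambda(y)|\sim c_n\,|x-y|^{1-n}\quad\text{as }y\to x\,,\qquad c_n>0\,.
\end{equation}
Recall that distributional solutions of $(-\Delta+\lambda)w=0$ in an open set are
real-analytic there.

\subsection{The hypotheses.}
Put $\gamma_0w:=w|\Gamma$ and $\gamma_1w:=\nu\cdot\nabla w|\Gamma$. Fix
$0\le s\le1/2$ and one of the two cases
$$
\text{(D)}\quad\tau=\gamma_0\,,\ \ \X=H^{1/2-s}(\Gamma)\,;\qquad\quad
\text{(N)}\quad\tau=\gamma_1\,,\ \ \X=H^{-1/2-s}(\Gamma)\,.
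$$
In both, $\tau\in\bou(H^2(\RE^n),\X)$. For an obstacle, let $\Y=\X$ and $P=1_\X$.
For a screen, that is, a relatively open $\Sigma\subset\Gamma$ with Lipschitz
boundary, let $P$ be the restriction to $\Sigma$ and let $\Y=P\X$ carry the
quotient norm. Then $P^*$ identifies $\Y^*$ isometrically with the elements of
$\X^*$ supported in $\overline\Sigma$.

The self-adjoint operators $\Delta_\Lambda\le\lambda_\Lambda$,
$\lambda_\Lambda\ge0$, considered in \cite{MP} are defined by a Kre\u{\i}n formula,
which at a point $\lambda>\lambda_\Lambda$ reads
\begin{equation}\label{krein}
(-\Delta_\Lambda+\lambda)^{-1}
=R_\lambda+(P\tau R_\lambda)^*(PM_\lambda P^*)^{-1}P\tau R_\lambda\,.
\end{equation}
Here $M_\lambda=M_\lambda^*\in\bou(\X^*,\X)$ encodes the boundary condition and
$PM_\lambda P^*$ has a bounded inverse. We fix one such $\lambda$, and
\eqref{krein} is all that we assume about $\Delta_\Lambda$. One calls $M_\lambda$
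\emph{coercive} if, for some $c>0$,
$$
|\langle\phi,M_\lambda\phi\rangle|\ge c\,\|\phi\|^2_{\X^*}\qquad
\text{for all }\phi\in\X^*\,,
$$
and \emph{sign-definite} if this holds with a fixed sign in place of the absolute
value.

\subsection{Solutions inside the obstacle.}
Let $\HH$ be the set of functions which solve $(-\Delta+\lambda)w=0$ in a
neighborhood of $\overline\Omega$. For $A\subset\Omega$ put
$$
E_A(z,w):=\int_A\big(\nabla\bar z\cdot\nabla w+\lambda\,\bar z\,w\big)\,dy\,,\qquad
E_A(w):=E_A(w,w)\,,\qquad E:=E_\Omega\,.
$$
Green's formula says that
\begin{equation}\label{green}
E(z,w)=\langle\gamma_0z,\gamma_1w\rangle_{L^2(\Gamma)}\,,\qquad
z\in H^1(\Omega)\,,\ w\in\HH\,.
\end{equation}
The trace $\gamma_0:H^1(\Omega)\to H^{1/2}(\Gamma)$ is bounded and has a bounded
right inverse. With \eqref{green}, this gives in both cases (D) and (N)
\begin{equation}\label{trace}
\|\tau w\|_\X\le C\,\|w\|_{H^1(\Omega)}\,,\qquad w\in\HH\,.
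\end{equation}
Finally, for each $x\in\Omega$ there is a real $f_x\in C^\infty_c(\Omega)$ such that
\begin{equation}\label{mean}
w(x)=\int_\Omega f_x\,w\,dy\,,\qquad w\in\HH\,.
\end{equation}
Indeed, take $f_x=\delta_x-(-\Delta+\lambda)(\eta g^x_\lambda)$, where
$\eta\in C^\infty_c(\Omega)$ is real and equals $1$ near $x$.

\section{The data operator in the Laplace domain.}

Let $B\subset\subset\Oex$ be nonempty, open and bounded. Functions in $L^2(B)$ are
extended by zero, so that $R_\lambda u\in\HH$ for all $u\in L^2(B)$. The wave
produced by a pulse $f$ is
$u^\Lambda_f(t)=(-\Delta_\Lambda)^{-1/2}\sin(t(-\Delta_\Lambda)^{1/2})f$, and
$u^0_f$ is defined likewise from $\Delta$. Since
$$
\int_0^\infty e^{-\sqrt\lambda\,t}\,\frac{\sin(t\sqrt a)}{\sqrt a}\,dt
=\frac1{a+\lambda}\,,\qquad a>-\lambda\,,
$$
the spectral theorem shows that the data operator in $L^2(B)$ is
\begin{equation}\label{data}
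\F=1_B\big((-\Delta_\Lambda+\lambda)^{-1}-R_\lambda\big)1_B\,.
\end{equation}

\begin{lemma}\label{form}
The operator $\F$ is compact and self-adjoint. If $M_\lambda$ is coercive, then
$$
C^{-1}\|P\tau R_\lambda u\|^2_\Y\le|\langle u,\F u\rangle|
\le C\,\|P\tau R_\lambda u\|^2_\Y\,,\qquad u\in L^2(B)\,.
$$
If $M_\lambda$ is sign-definite, then $\F\ge0$ or $\F\le0$.
\end{lemma}

\begin{proof}
By \eqref{trace} and the compactness of $H^2(\Omega)\hookrightarrow H^1(\Omega)$,
the map $\tau R_\lambda:L^2(B)\to\X$ is compact. The first claim thus follows from
\eqref{krein} and \eqref{data}. These formulae also give
$$
\langle u,\F u\rangle=\langle\phi,M_\lambda\phi\rangle\,,\qquad
\phi:=P^*(PM_\lambda P^*)^{-1}P\tau R_\lambda u\,,
$$
and $\|\phi\|_{\X^*}$ is comparable to $\|P\tau R_\lambda u\|_\Y$. This proves the
other claims.
\end{proof}

\section{The inverse problem.}

Let $\{v_k\}$ be an orthonormal basis of $(\ker\F)^\perp$ with
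$\F v_k=\mu_kv_k$. For $g\in L^2(B)$ define
$$
\mathcal I(g):=\inf_{\substack{u\in L^2(B)\\ \langle u,g\rangle=1}}
|\langle u,\F u\rangle|\,,\qquad\quad
\mathcal S(g):=\sum_k\frac{|\langle g,v_k\rangle|^2}{|\mu_k|}\,.
$$
Test functions are tacitly restricted to $B$. If $n\ge4$ and $x\in\overline B$, then
$g=g^x_\lambda$ may fail to be in $L^2(B)$. In that case, in $\mathcal I(g)$ and in
\eqref{ineq} below, we admit only those $u$ for which $gu$ is integrable; the first
claim of the next lemma is unaffected.

\begin{lemma}\label{cs}
One has $\mathcal I(g)>0$ if and only if, for some $C$,
\begin{equation}\label{ineq}
|\langle g,u\rangle|^2\le C\,|\langle u,\F u\rangle|\qquad\text{for all }u\in L^2(B)\,.
\end{equation}
If $\F\ge0$ or $\F\le0$, this holds if and only if $g\perp\ker\F$ and
$\mathcal S(g)<\infty$.
\end{lemma}

\begin{proof}
The first claim holds by homogeneity. For the second, note that
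$|\langle u,\F u\rangle|=\sum_k|\mu_k|\,|\langle v_k,u\rangle|^2$. If
$g\perp\ker\F$, the Cauchy--Schwarz inequality gives \eqref{ineq} with
$C=\mathcal S(g)$. Conversely, \eqref{ineq} implies $g\perp\ker\F$, and for
$u=\sum_{k\le N}|\mu_k|^{-1}\langle v_k,g\rangle v_k$ it reads
$\mathcal S_N^2\le C\mathcal S_N$, where $\mathcal S_N$ is the $N$-th partial sum of
$\mathcal S(g)$.
\end{proof}

\subsection{Reconstruction of obstacles.}
Let $U\supset\Omega$ be the union of the components of $\RE^n\setminus\overline B$
which meet $\Omega$.

\begin{theorem}\label{main}
Let $P=1_\X$, in either case {\rm(D)} or {\rm(N)}, with any $s\in[0,1/2]$. If
$M_\lambda$ is coercive, then for every $x\in\RE^n$
\begin{equation}\label{inf}
x\in\Omega\iff\mathcal I(g^x_\lambda)>0\,.
\end{equation}
If $M_\lambda$ is sign-definite, then for every $x$ with $g^x_\lambda\in L^2(B)$
\begin{equation}\label{range}
x\in\Omega\iff\mathcal S(g^x_\lambda)<\infty\ \text{ and }\ g^x_\lambda\perp\ker\F\,,
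\end{equation}
and for every $x\in U$
\begin{equation}\label{series}
x\in\Omega\iff\mathcal S(g^x_\lambda)<\infty\,.
\end{equation}
\end{theorem}

\begin{proof}
We have $\langle g^x_\lambda,u\rangle=(R_\lambda u)(x)$. By Lemmas \ref{form} and
\ref{cs}, the right-hand sides of \eqref{inf} and \eqref{range} therefore both say
that
\begin{equation}\label{key}
|w(x)|\le C\,\|\tau w\|_\X\qquad\text{for all }w=R_\lambda u\,,\ u\in L^2(B)\,.
\end{equation}

Let $x\in\Omega$. By \eqref{green},
$E(w)\le C\|\gamma_0w\|_{H^{1/2}(\Gamma)}\|\gamma_1w\|_{H^{-1/2}(\Gamma)}$. If $s=0$,
one of these two norms is $\|\tau w\|_\X$, and \eqref{trace} bounds the other. Hence
\begin{equation}\label{energy}
\|w\|_{H^1(\Omega)}\le C\,\|\tau w\|_\X\qquad(s=0)\,,
\end{equation}
and \eqref{key} follows from \eqref{mean}. For $0<s\le1/2$, \eqref{key} follows from
Lemma \ref{interior}, proved in the Appendix, because $\X$ embeds in $L^2(\Gamma)$ in
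case (D) and in $H^{-1}(\Gamma)$ in case (N).

Let $x\notin\Omega$ and suppose that \eqref{key} holds. By \eqref{trace} and the
Hahn--Banach theorem, there is a bounded linear functional $T$ on $H^1(\Omega)$ such
that $T(R_\lambda u)=(R_\lambda u)(x)$ for all $u\in C^\infty_c(B\setminus\{x\})$.
Regard $T$ as an element of $H^{-1}(\RE^n)$ supported in $\overline\Omega$. Then
$h:=R_\lambda T\in H^1(\RE^n)$ solves $(-\Delta+\lambda)h=0$ in $\Oex$, and
$\int hu=T(R_\lambda u)=\int g^x_\lambda u$ for the same $u$. So $h=g^x_\lambda$ in
$B\setminus\{x\}$ and, by analyticity, in the connected set $\Oex\setminus\{x\}$. This
set contains a truncated open cone with vertex $x$, also when $x\in\Gamma$. By
\eqref{sing}, $\nabla g^x_\lambda$ is not square integrable on such a cone, which
contradicts $h\in H^1(\RE^n)$. This proves \eqref{inf} and \eqref{range}.

Finally, let $u\in\ker\F$. By \eqref{range}, $R_\lambda u$ vanishes in $\Omega$. Being
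analytic outside $\overline B$, it vanishes in $U$. Thus $g^x_\lambda\perp\ker\F$ for
all $x\in U$, and there \eqref{range} reduces to \eqref{series}.
\end{proof}

\subsection{Reconstruction of screens.}\label{screens}
Let $\Sigma_\circ$ be a nonempty relatively open subset of the Lipschitz boundary
$\Gamma_\circ$ of a bounded open set $\Omega_\circ$, with outer normal $\nu_\circ$.
Choose $0\le\psi\in C^\infty(\RE^n)$ with $\Gamma_\circ\cap\{\psi>0\}=\Sigma_\circ$,
and define $T_\circ\in H^{-2}(\RE^n)$ by
$$
\text{(D)}\quad T_\circ(w):=\int_{\Sigma_\circ}w\,d\sigma\,;\qquad\quad
\text{(N)}\quad T_\circ(w):=\int_{\Sigma_\circ}\psi\,\nu_\circ\cdot\nabla w\,d\sigma\,.
$$
In both cases $\supp T_\circ=\overline{\Sigma}_\circ$. In case (N) this holds because
$T_\circ=\operatorname{div}(\psi\nabla1_{\Omega_\circ})$: if $T_\circ$ vanished near a
point of $\Sigma_\circ$, then $1_{\Omega_\circ}$ would be smooth there by interior
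elliptic regularity. The test function is
$g^{\Sigma_\circ}_\lambda:=R_\lambda T_\circ\in L^2(\RE^n)$.

\begin{theorem}\label{main-s}
Let $P$ be the restriction to the screen $\Sigma$, and suppose that
$\RE^n\setminus(\overline\Sigma\cup\overline\Sigma_\circ)$ is connected. If
$M_\lambda$ is coercive, then
$$
\Sigma_\circ\subset\Sigma\iff\mathcal I(g^{\Sigma_\circ}_\lambda)>0\,.
$$
If $M_\lambda$ is sign-definite, then
$$
\Sigma_\circ\subset\Sigma\iff\mathcal S(g^{\Sigma_\circ}_\lambda)<\infty\
\text{ and }\ g^{\Sigma_\circ}_\lambda\perp\ker\F\,.
$$
\end{theorem}

\begin{proof}
By Lemmas \ref{form} and \ref{cs}, both right-hand sides say that
\begin{equation}\label{key-s}
|T_\circ(w)|\le C\,\|P\tau w\|_\Y\qquad\text{for all }w=R_\lambda u\,,\ u\in L^2(B)\,.
\end{equation}
By invariance of domain, $\Sigma_\circ$ is open in $\Gamma$ whenever it is contained
in $\Gamma$.

If $\Sigma_\circ\subset\Sigma$, then $T_\circ(w)=\langle\phi,\tau w\rangle$, with
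$\phi=1_{\Sigma_\circ}\in L^2(\Gamma)$ in case (D) and
$\phi=1_{\Sigma_\circ}\psi\,\nu_\circ\cdot\nu$ in case (N). The latter function is
Lipschitz, since $\nu_\circ\cdot\nu=\pm1$ is locally constant on $\Sigma_\circ$ and
$\psi$ vanishes on $\overline\Sigma_\circ\setminus\Sigma_\circ$. So $\phi\in\X^*$ and
$\supp\phi\subset\overline\Sigma$, which gives \eqref{key-s}.

Conversely, \eqref{key-s} and the Hahn--Banach theorem give a bounded linear
functional $\ell$ on $\Y$ such that $T:=T_\circ-\ell\circ P\tau\in H^{-2}(\RE^n)$
annihilates $R_\lambda L^2(B)$. Then $R_\lambda T\in L^2(\RE^n)$ vanishes in $B$ and,
by analyticity, outside the null set $\overline\Sigma\cup\overline\Sigma_\circ$. Hence
$T=0$ and $\Sigma_\circ\subset\supp T_\circ\subset\overline\Sigma$. As $\Sigma$ is the
interior of $\overline\Sigma$ in $\Gamma$, we get $\Sigma_\circ\subset\Sigma$.
\end{proof}

Besides the orthogonality condition, this differs from \cite[Theorem 4.3]{MP} in two
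ways. First, the test function of case (D) is used there in case (N) too. With that
choice the infimum vanishes for every $\Sigma_\circ$ allowed in Theorem \ref{main-s},
even if $\Sigma_\circ\subset\Sigma$. Otherwise the last step of the proof would give
$\int_{\Sigma_\circ}w\,d\sigma=\ell(P\gamma_1w)$ for all $w\in H^2(\RE^n)$, which fails
when $w=1$ near $\Gamma\cup\Gamma_\circ$. Second, no connectedness is assumed there.
Some such hypothesis is needed: if $\Sigma=\Gamma$, $s=0$ and
$\Sigma_\circ\subset\subset\Omega$, then \eqref{key-s} holds in case (D) by
\eqref{energy}, although $\Sigma_\circ\not\subset\Sigma$.

\subsection{Applications and a counterexample.}\label{appl}
\subsubsection{Local boundary conditions.}
The sign-definite examples in \cite[Section 4.3]{MP} are the Dirichlet condition, the
Neumann condition, and the semi-transparent conditions
$\gamma_1u=\theta[\gamma_0]u$, $[\gamma_1]u=0$ and $\alpha\gamma_0u=[\gamma_1]u$,
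$[\gamma_0]u=0$, where $\theta,\alpha>0$ and brackets denote jumps across $\Gamma$. The
first three have $s=0$, so for them the Appendix is not needed. The fourth is case (D)
with $s=1/2$.

\subsubsection{The restriction $x\in U$ cannot be dropped.}
Let $n=2$ and $\lambda=1$, let $\Omega$ be the unit disc with the Dirichlet condition,
and let $B=\{2<|y|<3\}$. In polar coordinates put $a_m=I_{m}(r)e^{im\vartheta}$ and
$b_m=K_{m}(r)e^{im\vartheta}$, $m\in\mathbb Z$, where $I_m=I_{-m}$ and $K_m=K_{-m}$ are
the modified Bessel functions. The addition formula for $K_0$ reads
$$
g^x_1(y)=\frac1{2\pi}\sum_m\overline{b_m(x)}\,a_m(y)\,,\qquad|y|<|x|\,.
$$
Hence $R_1u=\frac1{2\pi}\sum_m\langle b_m,u\rangle a_m$ near $\overline\Omega$. The
scattered field is the decaying solution in $\Oex$ with boundary value $-R_1u$, so
$$
\F u=-\frac1{2\pi}\sum_m\frac{I_m(1)}{K_m(1)}\,\langle b_m,u\rangle\,b_m\,.
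$$
The $b_m$ are orthogonal in $L^2(B)$, so we may take $v_m=b_m/\|b_m\|$, with
$|\mu_m|=I_m(1)\|b_m\|^2/(2\pi K_m(1))$. For $|x|>3$ the addition formula gives
$|\langle g^x_1,v_m\rangle|\le K_m(|x|)\|a_m\|/(2\pi)$. Now $I_m$ increases and $K_m$
decreases in $r$, while $I_m(r)\sim(r/2)^m/m!$ and $K_m(r)\sim\frac12(m-1)!\,(2/r)^m$ as
$m\to+\infty$. Therefore
$$
\frac{|\langle g^x_1,v_m\rangle|^2}{|\mu_m|}
\le\frac{K_m(1)}{2\pi I_m(1)}\,\frac{K_m(|x|)^2\,I_m(3)^2}{K_m(3)^2}
\sim\frac1{4\pi|m|}\Big(\frac9{|x|}\Big)^{2|m|}\,.
$$
Thus $\mathcal S(g^x_1)<\infty$ at every point with $|x|>9$, and no such point lies in
$\Omega$.

\section{Appendix.}

\begin{lemma}\label{interior}
For every $x\in\Omega$ there is a constant $C$ such that, for all $w\in\HH$,
$$
\text{\rm(D)}\quad|w(x)|\le C\,\|\gamma_0w\|_{L^2(\Gamma)}\,;\qquad\quad
\text{\rm(N)}\quad|w(x)|\le C\,\|\gamma_1w\|_{H^{-1}(\Gamma)}\,.
$$
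\end{lemma}

\begin{proof}
Let $V=H^1_0(\Omega)$ in case (D) and $V=H^1(\Omega)$ in case (N). With $f_x$ as in
\eqref{mean}, the Riesz theorem gives a real $v\in V$ such that
\begin{equation}\label{riesz}
E(v,z)=\int_\Omega f_x\,z\,dy\,,\qquad z\in V\,.
\end{equation}
Below, $t>0$ is small and constants depend on neither $t$ nor $w$.

In suitable Cartesian coordinates $y=(y',y_n)$, any given point of $\Gamma$ is the
center of a neighborhood $W=\{|y'|<2r,\ |y_n-\varphi(y')|<2r\}$, disjoint from
$\supp f_x$, in which $\Omega$ is given by $y_n>\varphi(y')$ with $\varphi$ Lipschitz.
Put $Q=\{|y'|<r\}$. We claim that
\begin{equation}\label{strip}
E_{S_t}(v)\le Ct\,,\qquad S_t:=\{y'\in Q,\ 0<y_n-\varphi(y')<t\}\,.
\end{equation}
Take $0\le\chi\in C^\infty_c(W)$ equal to $1$ on $\{|y'|\le r,\ |y_n-\varphi(y')|\le r\}$,
and let $\Phi(y)=y+t\chi(y)e_n$. This is a diffeomorphism of $\RE^n$ with
$D\Phi=1+O(t)$, which moves points upwards and fixes those outside $W$. Hence
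$\Omega_t:=\Phi(\Omega)$ is contained in $\Omega$, and it is disjoint from
$S_t=\Phi(S_t-te_n)$. In case (N) let $z=v\circ\Phi$. In case (D) let
$z=v\circ\Phi^{-1}$ in $\Omega_t$ and $z=0$ elsewhere. In both cases $z\in V$ and $z=v$
on $\supp f_x$, so $E(v)=E(v,z)$ by \eqref{riesz}. The Cauchy--Schwarz inequality and a
change of variables give
\begin{align*}
\text{(N)}\qquad E(v)^2&\le E(v)\,E(z)\le(1+Ct)\,E(v)\,E_{\Omega_t}(v)\,,\\
\text{(D)}\qquad E(v)^2&\le E_{\Omega_t}(v)\,E(z)\le(1+Ct)\,E_{\Omega_t}(v)\,E(v)\,.
\end{align*}
Either way $E_{S_t}(v)\le E(v)-E_{\Omega_t}(v)\le Ct\,E(v)$, which proves \eqref{strip}.

(N) The means $y'\mapsto t^{-1}\int_0^tv(y',\varphi(y')+\rho)\,d\rho$ converge in $L^2(Q)$
to the trace of $v$ as $t\to0$. Their squared norms in $H^1(Q)$ are at most
$Ct^{-1}E_{S_t}(v)\le C$. Hence $\gamma_0v\in H^1(\Gamma)$, and \eqref{mean},
\eqref{riesz} and \eqref{green} give
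$$
|w(x)|=|E(v,w)|=|\langle\gamma_0v,\gamma_1w\rangle|\le C\,\|\gamma_1w\|_{H^{-1}(\Gamma)}\,.
$$

(D) Let $L_t=\{y\in\Omega:\dist(y,\Gamma)<t\}$. Finitely many of the graphs over the
sets $Q$ cover $\Gamma$, and the corresponding strips $S_{Ct}$ cover $L_t$. By
\eqref{strip} and the continuity of $w$ on $\overline\Omega$,
$$
E_{L_t}(v)\le Ct\,,\qquad
\limsup_{t\to0}\frac1t\int_{L_t}|w|^2\,dy\le C\,\|\gamma_0w\|^2_{L^2(\Gamma)}\,.
$$
Let $\zeta=\max\{0,1-t^{-1}\dist(\cdot,\Gamma)\}$. Then $(1-\zeta)w$ belongs to
$H^1_0(\Omega)$ and equals $w$ on $\supp f_x$, while $E(v,w)=0$ by \eqref{green}. So
\eqref{mean} and \eqref{riesz} give $w(x)=E(v,(1-\zeta)w)=-E_{L_t}(v,\zeta w)$. Since
$|\nabla\zeta|\le1/t$,
$$
|w(x)|^2\le E_{L_t}(v)\,E(\zeta w)\le Ct\Big(\frac1{t^2}\int_{L_t}|w|^2\,dy+E(w)\Big)\,.
$$
Letting $t\to0$ completes the proof.
\end{proof}

\end{document}
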